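# Hecke algebra characters of smooth permutations, by sorting a word

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clearman, Hyatt, Shelton and Skandera evaluated the induced sign, induced trivial and irreducible characters of the Hecke algebra at the Kazhdan–Lusztig elements of permutations avoiding 3412 and 4231. We give a short elementary proof of all three formulas. The main step computes each diagonal entry of such an element on an induced module, by sorting the end of a word and deleting one letter. The connection with chromatic quasisymmetric functions and Haiman's product formula follow.

## 1. The theorem

Let $H_n$ be the Hecke algebra of $S_n$ over $\mathbb Q(q^{1/2})$, with basis $T_v$ and generators $T_i=T_{s_i}$ satisfying $T_i^2=(q-1)T_i+q$. Permutations compose as functions, and $t_{ij}$ is the transposition of $i$ and $j$. Put $[m]_q=1+q+\dots+q^{m-1}$.

For a composition $\alpha$ of $n$, with zero parts allowed, let $\epsilon^\alpha$ and $\eta^\alpha$ be the characters induced from $T_i\mapsto-1$ and $T_i\mapsto q$ on the parabolic subalgebra of type $\alpha$. The irreducible characters are $\chi^\lambda$.

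Call $w\in S_n$ *smooth* if it avoids 3412 and 4231. Using the Bruhat order, put
$$c_w=\sum_{v\le w}T_v .$$
For smooth $w$, this is the Kazhdan–Lusztig element $q^{\ell(w)/2}C'_w$. That classical fact [KL, LS] is reproved in §2.

Let $G=G_w$ be the graph on $\{1,\dots,n\}$ in which $ij$ is an edge when $t_{ij}\le w$. Write $i\prec j$ if $i<j$ and $ij$ is not an edge. The subword property gives $t_{ij}\le t_{hl}$ for $h\le i<j\le l$. Hence
$$h\le i\prec j\le l\quad\Longrightarrow\quad h\prec l. \tag{1}$$
So $\prec$ is a natural unit interval order, with incomparability graph $G$.

A *coloring* is a word $\kappa=\kappa_1\cdots\kappa_n$ of positive integers. It has *content* $\alpha$ if each letter $a$ occurs $\alpha_a$ times. It is *proper* if adjacent vertices have different colors. Let $\operatorname{inv}_G\kappa$ and $\operatorname{asc}_G\kappa$ count the edges $i<j$ with $\kappa_i>\kappa_j$ and with $\kappa_i<\kappa_j$, respectively. The chromatic quasisymmetric function [SW] is
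$$X_G=\sum_{\kappa\text{ proper}}q^{\operatorname{asc}_G\kappa}\,x_{\kappa_1}\cdots x_{\kappa_n}.$$

Draw a proper coloring as an array whose column $a$ lists the vertices of color $a$ in increasing order from the bottom. Each column is a $\prec$-chain. Call $(j,a)$ a *fault* if column $a+1$ has a $j$th entry $y$, and column $a$ either has no $j$th entry or has a $j$th entry $x\succ y$. A proper coloring without faults is *standard*.

Finally, suppose $v\le w$ and $\kappa\circ v=\kappa$. Let $\operatorname{rinv}(\kappa,v)$ count the ordered pairs $(i,j)$ such that
$$vt_{ij}\le w,\qquad v_i>v_j,\qquad (\kappa_i,i)<(\kappa_j,j)\ \text{lexicographically}.$$

**Theorem** ([CHSS, Theorems 5.4, 6.4, 7.4, 8.1]). *Let $w\in S_n$ be smooth and $\lambda\vdash n$.*

**(a)** *$\epsilon^\lambda(c_w)=\sum q^{\operatorname{inv}_G\kappa}$, summed over proper colorings of content $\lambda$. Moreover, $X_G=\sum_{\lambda\vdash n}\epsilon^\lambda(c_w)\,m_\lambda$.*

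**(b)** *$\eta^\lambda(c_w)=\sum q^{\operatorname{rinv}(\kappa,v)}$, summed over colorings $\kappa$ of content $\lambda$ and permutations $v\le w$ with $\kappa\circ v=\kappa$.*

**(c)** *$\chi^\lambda(c_w)=\sum q^{\operatorname{inv}_G\kappa}$, summed over standard colorings of content $\lambda^\top$.*

The original statements use tableaux of paths in a planar network. Section 6 checks that these are the same objects with the same statistics.

### Previous proofs

The proof in [CHSS] uses the quantum matrix bialgebra, the quantum immanant identities of Konvalinka and Skandera [KS], and Skandera's zig-zag networks [Sk]. It straightens noncommutative monomials to obtain (b), adds a sign-reversing involution to obtain (a), and quotes Shareshian and Wachs for (c). Clearwater and Skandera [CS] extend that machinery to products of parabolic Kazhdan–Lusztig elements.

Abreu and Nigro [AN2, AN3] give a geometric route, building on Lusztig and on Brosnan and Chow. It uses the cohomology of Lusztig varieties, and uses moment graphs to reduce smooth permutations to 312-avoiding ones. There is also an approach through the modular law. That law characterizes $X_G$ up to initial values [AN1], and it arises from the Kazhdan–Lusztig multiplication rule [AN3, NT].

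Closest in spirit is the recent preprint [W], of which I have seen only parts. It defines chromatic symmetric functions of annular webs by colorings, verifies web relations, and uses Hecke modules with a basis of words.

### What is new

The contribution is the proof, specifically the sorting argument of §3 and the matching recursion of §4. One induction treats both induced characters and all smooth permutations. It needs no quantum matrices, networks, webs, geometry, modular law, or reduction to the 312-avoiding case. Parts (a) and (b) need no sign-reversing involution.

The supporting ideas are known. Lemma 1 appears in Gasharov's work [Ga2]. The factorization in Lemma 2 is a one-step version of that in [Sk]. Ram [R] computed Hecke characters from diagonal entries on words. The involution in §5 is due to Gasharov [Ga1] and Shareshian and Wachs [SW]. The two lemmas and the involution are proved in full below.

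Besides the basic properties of $H_n$ and its induced modules, the proof uses two textbook facts.

* **Bruhat order** [BB, Ch. 2]. It has the subword property and is preserved by inversion. If $i<j$ and $v_i>v_j$, then $vt_{ij}<v$. If $w_i>w_{i+1}$, then $[e,w]s_i=[e,w]$ (the lifting property).
* **Characters** [GP, Ch. 9]. The linear map $f\mapsto\theta_f$ on symmetric functions of degree $n$ that sends $s_\lambda$ to $\chi^\lambda$ sends $e_\alpha$ to $\epsilon^\alpha$. In particular, $\epsilon^\alpha$ does not depend on the order of the parts of $\alpha$.

## 2. Deleting the letter $n$

**Lemma 1.** *If $w$ is smooth, then after replacing $w$ by $w^{-1}$ if necessary, there is a $k$ with*
$$n=w_k>w_{k+1}>\dots>w_n. \tag{$*$}$$

*Proof.* Suppose not, and put $m=w_n$. Failure for $w$ gives entries $x<y$, in this order, to the right of $n$. Failure for $w^{-1}$ gives entries $a<b$ of $w$, in this order, both larger than $m$. Since $n\,x\,y\,m$ is not a 4231 pattern, $x<m$. Since $n\,a\,b\,m$ is not a 4231 pattern in $w$, the entry $a$ lies to the left of $n$. But then $a\,n\,x\,m$ is a 3412 pattern. ∎

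Assume $(*)$ and $n\ge2$. Delete the entry $n$ from $w$ to obtain a smooth permutation $w'\in S_{n-1}\subset S_n$. Let $W$ be the group of permutations of $\{k,\dots,n\}$, and put $W'=W\cap S_{n-1}$.

**Lemma 2.** *With this notation:*

1. *$[e,w]=[e,w']\,W$.*
2. *A permutation $u\in S_{n-1}$ satisfies $u\le w$ if and only if $u\le w'$. In that case, $ut_{in}\le w$ if and only if $i\ge k$. In particular, $G_w$ is obtained from $G_{w'}$ by joining a new vertex $n$ to the clique $\{k,\dots,n-1\}$.*
3. *$c_wT_i=qc_w$ for $k\le i<n$, and $c_{w'}T_i=qc_{w'}$ for $k\le i<n-1$. Also*
$$c_w=c_{w'}\sum_{p=k}^nT_{n-1}T_{n-2}\cdots T_p, \tag{2}$$
*where the term $p=n$ is $1$.*

*Proof.* For $u\in S_{n-1}$, the permutation $us_{n-1}\cdots s_p$ is obtained by inserting $n$ in position $p$. Its length is $\ell(u)+n-p$. In particular, $w=w's_{n-1}\cdots s_k$ with lengths adding, so the subword property gives
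$$[e,w']\subseteq[e,w]\subseteq[e,w']W.$$
By $(*)$ and lifting, $[e,w]W=[e,w]$ and $[e,w']W'=[e,w']$. This proves part 1. Splitting $W$ into cosets of $W'$ then gives
$$[e,w]=\bigsqcup_{p=k}^n\,[e,w']\,s_{n-1}\cdots s_p,$$
where $p$ records the position of $n$. Part 2 and (2) follow.

For $k\le i<n$, the interval $[e,w]$ splits into pairs $v<vs_i$, so $c_w\in H_n(1+T_i)$. Since $(1+T_i)T_i=q(1+T_i)$, we get $c_wT_i=qc_w$. The same argument applies to $w'$. ∎

**Why $c_w=q^{\ell(w)/2}C'_w$.** The degree conditions defining $C'_w$ are immediate. It remains to check that the bar involution satisfies $\overline{c_w}=q^{-\ell(w)}c_w$. It commutes with the anti-automorphism $T_v\mapsto T_{v^{-1}}$, so we may assume $(*)$. Put $d=n-k$ and $c_W=\sum_{y\in W}T_y$. Lemma 2(3) gives $c_{w'}c_W=[d]_q!\,c_w$. The claim follows by induction from the standard identities $\overline{c_W}=q^{-\binom{d+1}2}c_W$ and $\overline{[d]_q!}=q^{-\binom d2}[d]_q!$.

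## 3. The diagonal entries, and part (a)

Fix $z\in\{-1,q\}$. The module induced from $T_i\mapsto z$ on the parabolic subalgebra of type $\alpha$ has a basis indexed by the words $\kappa$ of content $\alpha$. Namely, put $|\kappa\rangle=q^{-\ell(u)}T_u\otimes1$, where $u$ is the shortest permutation making $\kappa\circ u$ weakly increasing. The usual action on minimal coset representatives reads
$$T_i|\kappa\rangle=\begin{cases}
q\,|\kappa s_i\rangle&\text{if }\kappa_i<\kappa_{i+1},\\
z\,|\kappa\rangle&\text{if }\kappa_i=\kappa_{i+1},\\
|\kappa s_i\rangle+(q-1)|\kappa\rangle&\text{if }\kappa_i>\kappa_{i+1}.
\end{cases} \tag{3}$$
Here $\kappa s_i$ is $\kappa$ with the letters in positions $i$ and $i+1$ exchanged.

Let $D_w(\kappa)$ be the coefficient of $|\kappa\rangle$ in $c_w|\kappa\rangle$. Two observations follow from (3).

**Inversion.** Give the basis the diagonal bilinear form in which $|\kappa\rangle$ has square $q^{-\ell(u)}$. Each $T_i$ is self-adjoint, so $c_{w^{-1}}$ is the adjoint of $c_w$. Hence $D_{w^{-1}}=D_w$. Also $G_{w^{-1}}=G_w$.

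**Sorting.** Suppose $c\in H_n$ satisfies $cT_i=qc$. The first line of (3) shows that $c|\kappa s_i\rangle=c|\kappa\rangle$ for every $\kappa$. The second shows that $c|\kappa\rangle=0$ if $z=-1$ and $\kappa_i=\kappa_{i+1}$.

**Proposition 3.** *Let $w$ be smooth. Let $\nu_j$ be the number of neighbors $i<j$ of $j$ with $\kappa_i=\kappa_j$. Then*
$$D_w(\kappa)=\begin{cases}
q^{\operatorname{inv}_G\kappa}\prod_j[1+\nu_j]_q&\text{if }z=q,\\
q^{\operatorname{inv}_G\kappa}&\text{if $z=-1$ and $\kappa$ is proper},\\
0&\text{if $z=-1$ and $\kappa$ is not proper}.
\end{cases}$$

*Proof.* We use induction on $n$, the case $n=1$ being trivial. By Lemma 1 and the inversion observation, we may assume $(*)$.

Sort the letters $\kappa_k,\dots,\kappa_n$ into weakly increasing order, leaving the other letters in place, and call the resulting word $\sigma$. By Lemma 2(3) and the sorting observation, $c_w|\kappa\rangle=c_w|\sigma\rangle$. If $z=-1$ and two of the sorted letters are equal, this vector is zero. That is the claimed answer, because $\{k,\dots,n\}$ is a clique.

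In every other case, $T_{n-1}\cdots T_p$ carries the letter $\sigma_p$ to the end of the word, gaining a factor $q$ at each step. Call the resulting word $\sigma^{(p)}$. By (2),
$$c_w|\kappa\rangle=\sum_{p=k}^nq^{n-p}\,c_{w'}|\sigma^{(p)}\rangle .$$
Since $c_{w'}$ does not change the last letter, only terms with $\sigma_p=\kappa_n$ contribute to $D_w(\kappa)$. For these, $\sigma^{(p)}$ differs from $\kappa$ by a permutation of positions $k,\dots,n-1$. The sorting observation therefore gives $c_{w'}|\sigma^{(p)}\rangle=c_{w'}|\kappa\rangle$.

Among $\kappa_k,\dots,\kappa_{n-1}$, suppose $g$ letters exceed $\kappa_n$ and $\nu$ letters equal it. The contributing exponents $n-p$ are then $g,g+1,\dots,g+\nu$. Thus
$$D_w(\kappa)=q^g\,[1+\nu]_q\,D_{w'}(\kappa_1\cdots\kappa_{n-1}). \tag{4}$$
By Lemma 2(2), $\nu=\nu_n$, and $g$ is the contribution of the edges at $n$ to $\operatorname{inv}_G\kappa$. When $z=-1$ we have $\nu=0$ here, so $\kappa$ is proper exactly when $\kappa_1\cdots\kappa_{n-1}$ is. This completes the induction. ∎

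**Proof of (a).** Take $z=-1$ and sum the diagonal entries. This gives the formula for $\epsilon^\alpha(c_w)$ for every composition $\alpha=(\alpha_1,\dots,\alpha_r)$.

Reversing the colors $1,\dots,r$ exchanges $\operatorname{inv}_G$ and $\operatorname{asc}_G$. So the coefficient of $x^\alpha$ in $X_G$ is $\epsilon^{(\alpha_r,\dots,\alpha_1)}(c_w)=\epsilon^\lambda(c_w)$, where $\lambda$ is the decreasing rearrangement of $\alpha$. ∎

## 4. Part (b)

Proposition 3 with $z=q$ already evaluates $\eta^\lambda(c_w)$. To obtain the stated form, fix $\kappa$ and put
$$E_w(\kappa)=\sum_{v\le w,\ \kappa\circ v=\kappa}q^{\operatorname{rinv}(\kappa,v)}.$$
This equals $1$ when $n=1$. We show that it is unchanged by inverting $w$ and satisfies (4). Then $E_w=D_w$, and summing over $\kappa$ proves (b).

Let $I=\{(a,b):a<b,\ \kappa_a>\kappa_b\}$. Then $\operatorname{rinv}(\kappa,v)=A(v)+B_w(v)$, where
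$$A(v)=\#\{i<j:\kappa_i=\kappa_j,\ v_i>v_j\},\qquad
B_w(v)=\#\{(a,b)\in I:t_{ab}v\le w\}.$$
Indeed, for pairs of equal color the condition $vt_{ij}\le w$ is automatic. For the other pairs, substitute $(a,b)=(v_j,v_i)$.

We claim that also
$$B_w(v)=\#\{(a,b)\in I:vt_{ab}\le w\}. \tag{5}$$
If $(a,b)\in I$ and $vt_{ab}\not\le w$, then $v_a<v_b$. So $(v_a,v_b)\in I$, and $t_{v_av_b}v=vt_{ab}\not\le w$. This injects the pairs of $I$ not counted in (5) into those not counted in the definition of $B_w(v)$. The same argument for $v^{-1}\le w^{-1}$ gives an injection the other way, proving (5).

Equation (5) says that $B_w(v)=B_{w^{-1}}(v^{-1})$. Since $A(v)=A(v^{-1})$, we have $E_w=E_{w^{-1}}$.

Now assume $(*)$, with $g$ and $\nu$ as in (4). Let $n=p_0>p_1>\dots>p_\nu$ be the positions in $\{k,\dots,n\}$ of color $\kappa_n$. In each $v$ in the sum, the entry $n$ occupies some position $p_h$. Exchange it successively with the entries in positions $p_{h-1},\dots,p_0$, obtaining $u\in vW$. By Lemma 2, $v\mapsto(u,h)$ is a bijection onto the pairs with $u\le w'$, $\kappa\circ u=\kappa$ and $0\le h\le\nu$.

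Each exchange moves $n$ past the next entry of its own color, so $A(v)=A(u)+h$. Moreover,
$$B_w(v)=B_w(u)=B_{w'}(u)+g.$$
The first equality follows from the definition of $B_w$ and $[e,w]W=[e,w]$. The second follows from (5) and Lemma 2(2). Summing over $(u,h)$ gives (4) for $E_w$. ∎

## 5. Part (c)

Let $\mu=\lambda^\top$ have $r$ parts. The dual Jacobi–Trudi identity $s_\lambda=\det(e_{\mu_i-i+j})$ and §3 give
$$\chi^\lambda(c_w)=\sum_{(\tau,\kappa)}\operatorname{sgn}(\tau)\,q^{\operatorname{inv}_G\kappa}.$$
Here $\tau\in S_r$, and $\kappa$ is proper of content $\alpha$, where $\alpha_a=\mu_{\tau(a)}-\tau(a)+a$ for $1\le a\le r$.

If $\kappa$ has no fault, then $\alpha$ is weakly decreasing. So $\mu_{\tau(a)}-\tau(a)$ is strictly decreasing, which forces $\tau=e$. These terms form the sum in (c). We cancel all the others.

Choose the fault $(j,a)$ with $j$ least and, subject to that, $a$ greatest. Let columns $a$ and $a+1$ be $x_1\prec x_2\prec\cdots$ and $y_1\prec y_2\prec\cdots$. Call $x_1,\dots,x_{j-1},y_1,\dots,y_j$ the *head*, and call the rest of these two columns the *tail*.

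If $j>1$, then $(j-1,a)$ is not a fault, so $x_{j-1}$ exists and $y_{j-1}\not\prec x_{j-1}$. Since $y_{j-1}\prec y_j$, (1) forces $x_{j-1}<y_j$. Thus $y_j$ is always the largest head vertex. It precedes every tail vertex in $\prec$, so by (1) every head vertex does too.

The graph induced on the tail is properly 2-colored, so it has no triangles. By (1), its edges therefore join only consecutive tail vertices. Its components are increasing paths with alternating colors.

Exchange the colors $a$ and $a+1$ on each component with an odd number of vertices. The coloring stays proper. The statistic $\operatorname{inv}_G$ is unchanged, because a path with $2d+1$ vertices contributes $d$ either way, and comparisons with other colors are unaffected.

Even components are balanced, so the numbers of tail vertices of the two colors are exchanged. Hence $(\alpha_a,\alpha_{a+1})$ becomes $(\alpha_{a+1}-1,\alpha_a+1)$. This is the content belonging to $\tau s_a$.

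The head stays in place. So the rows below $j$ are unchanged, and row $j$ changes only in column $a$, whose new entry, if any, lies in the tail. Therefore $(j,a)$ is still the chosen fault, with the same tail. Recoloring and replacing $\tau$ by $\tau s_a$ is thus a sign-reversing involution preserving $\operatorname{inv}_G$. ∎

This completes the proof of the Theorem.

## 6. Translation to path tableaux

This section only compares notation, and nothing above depends on it.

The statements in [CHSS] refer to a planar network $F_w$ that encodes $[e,w]$ as follows [Sk, Lemma 5.3]. If $v\le w$, exactly one family of paths covers $F_w$ and joins each source $i$ to sink $v_i$. If $v\not\le w$, there is no such family.

*Paths $i$ and $j$ of the family of type $v$ meet if and only if $vt_{ij}\le w$.* If they meet, exchanging their final segments gives a family of type $vt_{ij}$. Conversely, suppose both families exist. One of $v$ and $vt_{ij}$ has an inversion in positions $i,j$, and in that family the two paths meet by planarity. Exchanging their final segments gives the other family, so they meet there too.

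Taking $v=e$ shows that the path poset $P(F_w)$ is our order $\prec$. The tableaux then translate directly.

* A column-strict tableau of type $e$ is a proper coloring, with $\kappa_i$ the column containing path $i$. Its statistic INV is $\operatorname{inv}_G\kappa$. The tableau is standard exactly when the coloring is.
* A row-closed, left row-strict tableau of type $v$ is a pair $(\kappa,v)$ with $\kappa\circ v=\kappa$, where $\kappa_i$ is the row containing path $i$. The statistic RINV of its concatenated rows is $\operatorname{rinv}(\kappa,v)$.

By (1), the sets $\{i:i\prec j\}$ are initial segments that grow with $j$. Their multiset of sizes therefore determines $G_w$. So $G_w$ depends only on the isomorphism type of the poset, as the formulation of [CHSS, Theorem 7.4] requires.

Finally, [CHSS] multiplies permutations in the opposite order. This replaces $c_w$ by $c_{w^{-1}}$, which has the same character values.

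## 7. Power sums and Haiman's formula

The power sum traces are $\psi^\lambda=\theta_{p_\lambda}$. For an induced subgraph $\Gamma$ of $G$ with $N\ge1$ vertices, let $d_i$ be the number of neighbors of $i$ in $\Gamma$ larger than $i$. Put
$$\Psi(\Gamma)=[N]_q\prod_{i\ne\max\Gamma}[d_i]_q .$$

**Corollary** (compare [CHSS, Theorem 9.4 and Proposition 9.5]). *For smooth $w$,*
$$\psi^\lambda(c_w)=\sum_{\kappa\text{ of content }\lambda}q^{\operatorname{inv}_G\kappa}\prod_{a=1}^{\ell(\lambda)}\Psi\big(G[\kappa^{-1}(a)]\big).$$
*If $w$ avoids 312 and $f(i)=\max(w_1,\dots,w_i)$, then, as Haiman conjectured [H, Conjecture 4.1],*
$$\psi^{(n)}(c_w)=[n]_q\prod_{i<n}[f(i)-i]_q .$$

The specialization and the coproduct formula derived in this proof are known; see [Gu, NT].

*Proof.* Part (a) gives $\theta_f(c_w)=\langle\omega X_G,f\rangle$ for $f=e_\lambda$, and hence for all $f$ of degree $n$. Each $X_\Gamma$ is symmetric, by the odd-component exchange of §5 applied to two whole consecutive color classes. In particular, it may be computed with either inv or asc.

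Fix $L\ge N$. Set $x_a=q^{a-1}$ for $a\le L$ and $x_a=0$ otherwise. Color $\Gamma$ from its largest vertex down. The larger neighbors of $i$ form a clique, so they use a set $C$ of $d_i$ colors. Giving $i$ the color $a\notin C$ contributes $q$ to the power
$$a-1+\#\{c\in C:c>a\}=d_i+\#\{b<a:b\notin C\}.$$
These exponents run through $d_i,\dots,L-1$. Thus, with $t=q^L$,
$$X_\Gamma\Big|_{p_r\mapsto(1-t^r)/(1-q^r)}=\prod_i\frac{q^{d_i}-t}{1-q}.$$
This holds for infinitely many $L$, so it is an identity of polynomials in $t$. Divide by $1-t$ and set $t=1$. On the left only the $p_N$ term survives, and we obtain $\langle\omega X_\Gamma,p_N\rangle=\Psi(\Gamma)$.

Splitting the colors into $r=\ell(\lambda)$ successive blocks gives
$$X_G(x^{(1)},\dots,x^{(r)})=\sum_{\kappa\in\{1,\dots,r\}^n}q^{\operatorname{inv}_G\kappa}\prod_aX_{G[\kappa^{-1}(a)]}(x^{(a)}).$$
This coproduct commutes with $\omega$ and is adjoint to multiplication. Applying $\omega$ and pairing with $p_{\lambda_1}\otimes\dots\otimes p_{\lambda_r}$ proves the first formula.

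If $w$ avoids 312, then $w$ is smooth and itself satisfies $(*)$, and $w'$ avoids 312. For $i<k$, neither $f(i)$ nor $d_i$ changes on passing to $w'$. For $i\ge k$, we have $f(i)=n$ and $d_i=n-i$. By induction $d_i=f(i)-i$, which gives the second formula. ∎

The further tableau forms of $\psi^\lambda$ in [CHSS, §9] and the partial results on monomial traces in [CHSS, §10] are not reproved here.
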